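\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\D}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\np}[1]{\lVert #1\rVert_{\mathbb P}}
\newcommand{\pf}[1]{\emph{(Proof in Appendix~\ref{#1}.)}}
\numberwithin{equation}{section}

\title{The $L^1$ Endpoint of Hypercontractivity\\ for Underdamped Langevin Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Talagrand's $L^1$ regularization inequality for the hypoelliptic, nonsymmetric semigroup of the underdamped Langevin dynamics. If the force is Lipschitz and the invariant distribution $\pi$ satisfies a log-Sobolev inequality, then every probability density $f$ satisfies $\pi(e^{t\cL}f\ge\eta)\le K/(\eta\sqrt{\log\eta})$, with $K$ independent of the dimension. The result holds at every damping rate and needs no convexity. The constant $K$ is explicit up to a universal factor. Its dependence on all parameters is optimal for short times at every damping rate, and for all times at large damping. The proof iterates a Bismut--Elworthy--Li identity for the degenerate noise inside the Wiener chaos expansion, and applies the resulting estimate to a Poisson equation for the truncated log-density.
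\end{abstract}

\section{Introduction}

Fix a potential $U$ on $\R^d$ and a damping rate $\gamma>0$. The underdamped Langevin dynamics moves the state $Z_t=(X_t,V_t)\in\R^{2d}$ according to
\begin{equation}\label{eq:uld}
\D X_t=V_t\,\D t,\qquad \D V_t=-\bigl(\nabla U(X_t)+\gamma V_t\bigr)\D t+\sqrt{2\gamma}\,\D B_t ,
\end{equation}
where $B$ is a $d$-dimensional Brownian motion. Its invariant distribution and its generator are
\[
\pi(\D x\,\D v)\propto e^{-U(x)-|v|^2/2}\,\D x\,\D v,\qquad
\cL=v\cdot\nabla_x-(\nabla U+\gamma v)\cdot\nabla_v+\gamma\Delta_v ,
\]
and we write $P_t=e^{t\cL}$ for its semigroup.

Let $f\ge0$ with $\pi(f)=1$. Markov's inequality gives $\pi(P_tf\ge\eta)\le1/\eta$. Hypercontractivity improves this bound when $f\in L^p(\pi)$ for some $p>1$, but says nothing at $p=1$. For the noise semigroup on the hypercube, Talagrand \cite{Tal} conjectured that a factor $\sqrt{\log\eta}$ is gained even at $p=1$, uniformly in the dimension. Such a gain has been proved for the Ornstein--Uhlenbeck semigroup \cite{EL,Leh}, for the hypercube \cite{LGF}, and for tensor powers of finite Markov chains \cite{Mar}. Gozlan, Li, Madiman, Roberto and Samson \cite{GLMRS} ask how general this phenomenon is. In the examples above, the noise acts on every coordinate and the kernel is Gaussian or a product. The dynamics \eqref{eq:uld} has neither feature.

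This paper answers the question for \eqref{eq:uld}. Suppose that $\nabla U$ is $M$-Lipschitz and that $e^{-U}$ satisfies a log-Sobolev inequality with constant $\rho$. Put
\begin{equation}\label{eq:scales}
\ell(t):=\frac{1-e^{-\gamma t}}{\gamma},\qquad \sigma(t)^2:=\gamma\,t\,\ell(t)^2,\qquad T:=\max\Bigl\{\frac1{\sqrt M},\frac\gamma M\Bigr\}.
\end{equation}
Up to universal factors, $\sigma(t)^2$ is the variance of one position coordinate when $U=0$. It behaves like $\gamma t^3$ for $t\le1/\gamma$ and like $t/\gamma$ for $t\ge1/\gamma$. Theorem~\ref{thm:main} states that, with a universal constant $C$,
\begin{equation}\label{eq:intro}
\pi(P_tf\ge\eta)\le\frac{C}{\sqrt\rho\;\sigma(t\wedge T)}\cdot\frac1{\eta\sqrt{\log\eta}},\qquad\forall\,t>0,\ \eta>1 .
\end{equation}
Lemma~\ref{lem:sharp} gives matching lower bounds for $t\le T$ at every $\gamma>0$, and for every $t>0$ when $\gamma\ge2\sqrt M$. Thus, up to the time $T$, no potential in any dimension is worse than the one-dimensional harmonic oscillator by more than a universal factor. As an application, Corollary~\ref{cor:info} shows that, from any initial law, the log-density of $Z_t$ cannot concentrate at a high level.

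The proof has two ingredients. The first comes from Ye and Zhang \cite{YZ}. They bound the second and third derivatives of $P_tf$, free of the dimension, by shifting the path along a Hermite cubic. The shift moves a derivative onto the Brownian motion before it can fall on the potential. We use this shift repeatedly, in $L^2$ of the law of the dynamics, and record its effect on the Wiener chaos expansion. The outcome is Theorem~\ref{thm:dual}, a bound on $\E[u\cdot\nabla\psi(Z_t)]$ by the $L^2$ norm of $\psi$ alone, for vector fields $u$ built from the semigroup. The second ingredient is a Poisson equation. It produces such a field $u$ whose divergence is large on the set where the density exceeds $\eta$. Integrating the divergence over that set gives \eqref{eq:intro}.

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:pre} sets up notation and assumptions. Section~\ref{sec:semi} contains the semigroup estimates, Section~\ref{sec:reg} the regularization inequality and its sharpness, and Section~\ref{sec:conc} the open questions. The proofs are in Appendices~\ref{app:A} and~\ref{app:B}.

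\section{Related works}\label{sec:related}

Three lines of work are relevant: (i) regularization in $L^1$; (ii) entropy decay and hypercontractivity for \eqref{eq:uld}; (iii) derivative formulas for degenerate noise.

For the Ornstein--Uhlenbeck semigroup, Ball et al.\ \cite{BBBOW} obtain a gain over Markov's inequality with a constant depending on the dimension. Eldan and Lee \cite{EL} remove this dependence at the price of an iterated logarithm, and Lehec \cite{Leh} reaches the optimal rate. Both proofs use the Gaussian measure and a lower bound on $\nabla^2\log P_tf$. Their results also cover \eqref{eq:uld} for quadratic $U$, where the kernel is Gaussian. Gozlan et al.\ \cite{GLMRS} carry the log-Hessian method over to a class of overdamped diffusions in dimension one, under conditions on four derivatives of the potential. On the hypercube, Chen \cite{Chen} proves the conjecture up to an iterated logarithm, Xiang and Zhang \cite{XZ} reduce the loss, and Lu, Guo and Fang \cite{LGF} remove it. Shaposhnikov \cite{Sha} gives martingale proofs with explicit constants, and Marsh \cite{Mar} treats tensor powers of finite chains. The energy bound in Lemma~\ref{lem:poisson} plays the role of the stopped energy estimates in \cite{EL,Leh,Chen}. We use neither a reverse-time coupling nor a log-Hessian bound, and we know of no earlier estimate of the type \eqref{eq:intro} for a nonlinear degenerate diffusion.

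Villani \cite{Vil} proves entropy decay for \eqref{eq:uld} under a log-Sobolev inequality and a Hessian bound, and Lu \cite{Lu} obtains a sharp rate. Wang \cite{W17} derives hypercontractivity of stochastic Hamiltonian systems from Harnack inequalities. Li and Lu \cite{LL} derive it from a space-time log-Sobolev inequality. These results start from finite entropy or from $L^p$ with $p>1$. Our Lemma~\ref{lem:hyper} is of this known type. It combines the Harnack inequality of Guillin and Wang \cite{GW} with a theorem of Bobkov, Gentil and Ledoux \cite{BGL}, and is included to track the constants.

The Bismut--Elworthy--Li (BEL) formula \cite{Bis,ElLi} is extended to kinetic equations in \cite{GW}, and Wang \cite{W14} gives the companion formula for a derivative at the terminal time. Ye and Zhang \cite{YZ} use the BEL shift to bound higher derivatives of $P_tf$ in the supremum norm, and solve the Poisson equation with these bounds. They assume that $\nabla^3U$ is bounded, and need a large damping rate for decay in time. Lemma~\ref{lem:bel} is their shift in adjoint form, with a new choice of weights. The chaos expansion of a function of a diffusion goes back to Veretennikov and Krylov \cite{VK}, and reading it as a random set of times is the spectral viewpoint of Tsirelson \cite{Tsi}.

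\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

We write $|\cdot|$ for the Euclidean norm of a vector and the Hilbert--Schmidt norm of a tensor, and $\norm{\cdot}$ for the operator norm of a matrix. The class $C_b^\infty$ consists of the smooth functions on $\R^{2d}$, with values in some Euclidean space, that are bounded together with all their derivatives. The operators $P_t$ and $\cL$ act componentwise. A family $(k_s)$ in $C_b^\infty$ is \emph{regular} if each spatial derivative is jointly continuous and bounded uniformly in $s$. The letters $C$ and $c$ denote positive \emph{universal} constants, which may change between occurrences.

The initial state $Z_0$ is independent of $B$. We put $\cF_s=\sigma(Z_0,B_r:r\le s)$, $\nu_s=\mathrm{Law}(Z_s)$ and
\[
\np{\xi}:=(\E|\xi|^2)^{1/2},\qquad \norm{k}_{\nu_s}:=\np{k(Z_s)} .
\]
Jensen's inequality gives $\norm{P_rk}_{\nu_s}\le\norm{k}_{\nu_{s+r}}$. The adjoints of $\cL$ and $\nabla$ in $L^2(\pi)$ are
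\[
\cL^*=-v\cdot\nabla_x+(\nabla U-\gamma v)\cdot\nabla_v+\gamma\Delta_v,\qquad
\nabla^*u=-\operatorname{div}u+\nabla U\cdot u^x+v\cdot u^v ,
\]
where $u=(u^x,u^v)$. If $\nu_0=f\pi$, then $\nu_s=g_s\pi$ with $g_s=e^{s\cL^*}f$. The reflection $v\mapsto-v$ preserves $\pi$ and exchanges $\cL$ and $\cL^*$.

The function $\ell$ in \eqref{eq:scales} is increasing, $\ell(s)/s$ is decreasing, and
\begin{equation}\label{eq:ell}
\tfrac12\min(s,\gamma^{-1})\le\ell(s)\le\min(s,\gamma^{-1}),\qquad \dot\ell(s)=e^{-\gamma s},\qquad \ddot\ell+\gamma\dot\ell=0 .
\end{equation}
We fix a smooth cutoff $\vartheta:[0,1]\to[0,1]$ that equals $1$ on $[0,\frac12]$ and vanishes near $1$.

\subsection{Assumptions}

\begin{assumption}[regularity]\label{ass:lip}
$U\in C^1(\R^d)$, and $\nabla U$ is $M$-Lipschitz for some $M>0$.
\end{assumption}

\begin{assumption}[log-Sobolev]\label{ass:lsi}
The measure $\bar\pi\propto e^{-U}\D x$ is a probability distribution. For some $\rho\in(0,M]$ and all smooth $h$,
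\[
\operatorname{Ent}_{\bar\pi}(h^2)\le\frac2\rho\,\bar\pi(|\nabla h|^2).
\]
\end{assumption}

The restriction $\rho\le M$ is harmless, since $\rho$ may be decreased. The constant $\rho$ is free of the dimension for strongly convex potentials, for sums such as $\sum_i(x_i^2/2+2\cos x_i)$, and for perturbations of these of bounded oscillation \cite[Chapter~5]{BGLbook}. The intermediate results use the following normalization, which Appendix~\ref{app:main} removes.

\begin{assumption}[normalization]\label{ass:norm}
Assumptions~\ref{ass:lip} and~\ref{ass:lsi} hold with $M=1$, and $U$ is smooth with bounded derivatives of every order at least two.
\end{assumption}

No estimate depends on the size of the derivatives of order three and higher. Under Assumption~\ref{ass:norm}, $P_s$ preserves $C_b^\infty$, and
\begin{equation}\label{eq:T}
T=\max(1,\gamma),\qquad s\,\ell(s)\le1\quad(s\le T),\qquad \sigma(T)^2\le\gamma/T\le1 .
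\end{equation}

\section{Semigroup estimates for underdamped Langevin dynamics}\label{sec:semi}

Throughout this section, Assumption~\ref{ass:norm} holds and the initial law $\nu_0$ is arbitrary.

\subsection{BEL identity for degenerate noise}

Let $k\in C_b^\infty$ and $0\le a<b$. For $r\le b$, let $p_r=(p_r^x,p_r^v)$ be the gradient of $k(Z_b)$ with respect to the state $Z_r$, with the Brownian path held fixed. For a scalar function $w$, define the matrix
\[
\cA_w(r,x):=\bigl(\ddot w(r)+\gamma\dot w(r)\bigr)I_d+w(r)\nabla^2U(x).
\]
It acts on the derivative index of $p^v_r$.

\begin{lemma}[BEL identity]\label{lem:bel}
For every $w\in C^2([a,b])$, along every path,
\begin{equation}\label{eq:path}
\bigl[w(r)\,p^x_r+\dot w(r)\,p^v_r\bigr]_{r=a}^{r=b}=\int_a^b\cA_w(r,X_r)\,p_r^v\,\D r .
\end{equation}
For $0<s\le T$ and $w(r)=\vartheta(r/s)\ell(r)$,
\begin{equation}\label{eq:bel}
\nabla_vP_sk=-\int_0^sP_r\bigl(\cA_w(r,\cdot)\nabla_vP_{s-r}k\bigr)\D r,\qquad
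\norm{\cA_w(r,x)}\le\frac{C\,\ell(r)}{s\,\ell(s)} .
\end{equation}
\pf{app:bel}
\end{lemma}

The weight $w$ follows the free motion on $[0,s/2]$. This is why $\cA_w(r,\cdot)$ is small near $r=0$, and it is what allows \eqref{eq:bel} to be iterated.

\subsection{Counting times in the Wiener chaos}

Every square integrable function $\xi$ of $(Z_0,B)$ has a Wiener--It\^o expansion \cite[Section~1.1]{Nua},
\[
\xi=\sum_{n\ge0}\int_{r_1>\dots>r_n>0}\xi_n(r_1,\dots,r_n)\,\D B_{r_n}\cdots\D B_{r_1},\qquad
\np\xi^2=\sum_{n\ge0}\int\E|\xi_n|^2 ,
\]
with tensor-valued kernels that depend on $Z_0$. For $a\ge0$ and an integer $m\ge0$, let $\Pi^a_m$ multiply the kernels by the indicator that fewer than $m$ of the times $r_i$ exceed $a$. Thus $\Pi_0^a=0$ and $\Pi^a_1=\E[\,\cdot\mid\cF_a]$. We abbreviate $\Pi^a:=\Pi^a_4$, and denote the Malliavin derivative by $D_r$.

\begin{lemma}\label{lem:chaos}
The operators $\Pi_m^a$ are orthogonal projections with the following properties.
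\begin{enumerate}
\item[(i)] $\Pi^a_m=\Pi^a_m\Pi^{b}_m$ for $a\le b$, and $\Pi_m^a$ commutes with multiplication by bounded $\cF_a$-measurable matrices.
\item[(ii)] $\int_0^\infty\np{\Pi^r_mD_r\xi}^2\,\D r\le m\np\xi^2$ if $\xi$ is Malliavin differentiable.
\item[(iii)] If $\xi=\E[\xi\mid\cF_a]+\int_a^bH_r\,\D B_r$ with $H$ adapted, then
\[
\np{(I-\Pi^a_{m+1})\xi}^2=\int_a^b\np{(I-\Pi^a_m)H_r}^2\,\D r .
\]
\item[(iv)] Let $\xi,\zeta$ be $\cF_t$-measurable and $0<\varepsilon_0\le t$. Let $\omega$ be bounded, continuous and positive on $(0,\varepsilon_0]$, and put $\Omega(\varepsilon)=\int_0^\varepsilon\omega$. Then
\[
|\E[\xi\cdot\zeta]|^2\le\biggl(\frac{\np\xi^2}{\Omega(\varepsilon_0)}+\int_0^{\varepsilon_0}\frac{\omega(\varepsilon)}{\Omega(\varepsilon)^2}\np{(I-\Pi^{t-\varepsilon})\xi}^2\D\varepsilon\biggr)\int_0^{\varepsilon_0}\omega(\varepsilon)\np{\Pi^{t-\varepsilon}\zeta}^2\D\varepsilon .
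\]
\end{enumerate}
\pf{app:chaos}
\end{lemma}

The next two lemmas estimate the two factors in (iv). The first bounds the part of a gradient that has few times close to $t$.

\begin{lemma}\label{lem:grad}
Let $t>0$, $\tau=t\wedge T$, and let $\psi\in C_b^\infty$ be scalar. Then
\[
\int_0^\tau\ell(\varepsilon)^2\np{\Pi^{t-\varepsilon}\nabla_x\psi(Z_t)}^2\D\varepsilon+\int_0^{\tau\wedge\gamma^{-1}}\np{\Pi^{t-\varepsilon}\nabla_v\psi(Z_t)}^2\D\varepsilon\le\frac C\gamma\norm\psi_{\nu_t}^2 .
\]
\pf{app:grad}
\end{lemma}

The second bounds the part of $P_sk(Z_t)$ that has many times close to $t$. It serves as an estimate of four velocity derivatives of the semigroup, although only $\norm{\nabla^2U}\le1$ is used.

\begin{lemma}\label{lem:four}
For $k\in C_b^\infty$, $0<\varepsilon\le t$ and $0<s\le T$,
\[
\ell(s)\,\np{(I-\Pi^{t-\varepsilon})P_sk(Z_t)}\le C\,\ell(\varepsilon)\min\bigl\{1,(\varepsilon/s)^{3/4}\bigr\}\norm k_{\nu_{t+s}} .
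\]
\pf{app:four}
\end{lemma}

\subsection{Duality estimate}

A regular family $(k_s)_{0\le s\le T}$ with values in $\R^d$ defines a vector field $u=(u^x,u^v)$ on $\R^{2d}$ by
\begin{equation}\label{eq:u}
u^x=-\int_0^T\ell(s)\,P_sk_s\,\D s,\qquad u^v=\int_0^Te^{-\gamma s}P_sk_s\,\D s .
\end{equation}

\begin{theorem}[duality]\label{thm:dual}
For every $t>0$, every scalar $\psi\in C_b^\infty$ and every field \eqref{eq:u},
\[
\bigl|\nu_t(u\cdot\nabla\psi)\bigr|\le C\,\frac{\sigma(T)}{\sigma(t\wedge T)}\,\norm\psi_{\nu_t}\biggl(\frac1\gamma\int_0^T\norm{k_s}_{\nu_{t+s}}^2\D s\biggr)^{1/2}.
\]
\pf{app:dual}
\end{theorem}

No derivative of $\psi$ or of $k_s$ appears on the right side. Theorem~\ref{thm:dual} takes the place of the log-Hessian bound in the Gaussian proofs.

\section{Regularization in $L^1$}\label{sec:reg}

\subsection{Hypercontractivity and the Poisson equation}

\begin{lemma}[hypercontractivity]\label{lem:hyper}
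There is a universal $c_0\in(0,1]$ with the following property. Under Assumption~\ref{ass:norm}, with $\theta:=c_0\rho\,\sigma(T)^2\le1$, every bounded measurable $h\ge0$ satisfies
\[
\norm{P_Th}_{L^{2(1+\theta)}(\pi)}\le\norm h_{L^2(\pi)} .
\]
\pf{app:hyper}
\end{lemma}

For $\eta,\Lambda>0$, we truncate the logarithm to the levels between $\eta e^{-\Lambda}$ and $\eta$ by
\begin{equation}\label{eq:Theta}
\Theta(y):=\log\frac{y+\eta e^{-\Lambda}}{y+\eta}\in[-\Lambda,0],\qquad y\ge0 .
\end{equation}

\begin{lemma}[Poisson]\label{lem:poisson}
Under Assumption~\ref{ass:norm}, let $\nu_0=f\pi$ with $f\in C_b^\infty$ and $\inf f>0$, and let $t>0$. There is a regular family $(k_s)$ whose field \eqref{eq:u} satisfies
\begin{equation}\label{eq:poisson}
\nabla^*u\ge\Theta(g_t)-P_T\bigl(\Theta(g_{t+T})\bigr),\qquad \frac1\gamma\int_0^T\norm{k_s}^2_{\nu_{t+s}}\D s\le64\Lambda .
\end{equation}
\pf{app:poisson}
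\end{lemma}

We take $\Lambda$ of order $\theta\log\eta$. Lemma~\ref{lem:hyper} then shows that $\nabla^*u$ has average of order $\Lambda$ over $\{g_t\gtrsim\eta\}$. Theorem~\ref{thm:dual} bounds its integral over this set by a multiple of $\sqrt\Lambda/\eta$. The ratio of the two is the gain over Markov's inequality.

\subsection{Tail bound}

\begin{theorem}[$L^1$ regularization]\label{thm:main}
Under Assumptions~\ref{ass:lip} and~\ref{ass:lsi}, let $d\ge1$, $\gamma>0$ and $t>0$. For every $f\ge0$ with $\pi(f)=1$,
\begin{equation}\label{eq:main}
\pi(P_tf\ge\eta)\le\frac{C\,K_t}{\eta\sqrt{\log\eta}},\qquad\forall\,\eta>1,\qquad\text{where}\quad K_t:=\frac1{\sqrt\rho\;\sigma(t\wedge T)} .
\end{equation}
The same bound holds for $e^{t\cL^*}f$. \pf{app:main}
\end{theorem}

By \eqref{eq:ell}, $K_t$ is of order $(\rho\gamma t^3)^{-1/2}$ for $t\le\min(T,\gamma^{-1})$. For $\gamma\ge\sqrt M$, it is of order $(\gamma/(\rho t))^{1/2}$ for $\gamma^{-1}\le t\le T$, and of order $(M/\rho)^{1/2}$ for $t\ge T$.

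\begin{corollary}\label{cor:info}
Under Assumptions~\ref{ass:lip} and~\ref{ass:lsi}, let $Z_0$ have any law. For $t>0$, the law $\nu_t$ has a density $g$ with respect to $\pi$. For every $L\ge2$ and every set $A$ with $\pi(A)=e^{-L}$,
\[
\mathbb P\bigl(L\le\log g(Z_t)\le L+1\bigr)\le\frac{CK_t}{\sqrt L},\qquad
d_{\mathrm{TV}}\bigl(\nu_t,\pi(\,\cdot\mid A)\bigr)\ge1-\frac{CK_t\log L}{\sqrt L}.
\]
\pf{app:info}
\end{corollary}

The second bound says that no initial law brings the dynamics close to the equilibrium conditioned on a sufficiently rare event. The threshold of rarity does not depend on the dimension.

\subsection{Sharpness}

\begin{lemma}\label{lem:sharp}
Let $d=1$, $0<\rho\le M$, $\gamma>0$ and $t>0$. Suppose that $t\le T$ or that $\gamma\ge2\sqrt M$. Then there are arbitrarily large $\eta$, each with a $\rho$-strongly convex potential satisfying Assumptions~\ref{ass:lip} and~\ref{ass:lsi} and a probability density $f$, such that
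\[
\pi(P_tf\ge\eta)\ge\frac{c\,K_t}{\eta\sqrt{\log\eta}} .
\]
For $t\le T$, one can take $U(x)=\rho x^2/2$. \pf{app:sharp}
\end{lemma}

In particular, the dependence on $M$ in \eqref{eq:main} cannot be removed, even for strongly convex potentials in dimension one.

\section{Conclusion}\label{sec:conc}

A Lipschitz force and a log-Sobolev inequality suffice for the underdamped Langevin semigroup to gain the factor $\sqrt{\log\eta}$ over Markov's inequality, in every dimension and at every damping rate. The constant has the optimal order in $t$, $\gamma$, $\rho$ and $M$ whenever $t\le T$ or $\gamma\ge2\sqrt M$.

Two questions remain open. For $\gamma\ll\sqrt M$ and $t\gg T$, the bound \eqref{eq:main} holds, but we do not know whether its dependence on $\gamma$ is optimal. Also, the proof uses that the nonlinear force enters the same equation as the noise, so it does not cover the generalized Langevin equation or chains of anharmonic oscillators.

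\subsection*{Declaration of AI use}
This manuscript was written by an AI model. The proofs have not been refereed or checked by a proof assistant.

\appendix

\section{Proofs of the semigroup estimates}\label{app:A}

For $k\in C_b^\infty$ and $0\le a\le b$, It\^o's formula gives
\begin{equation}\label{eq:ito}
k(Z_b)=P_{b-a}k(Z_a)+\sqrt{2\gamma}\int_a^b\nabla_vP_{b-r}k(Z_r)\cdot\D B_r ,
\end{equation}
and the It\^o isometry gives
\begin{equation}\label{eq:energy}
2\gamma\int_a^b\norm{\nabla_vP_{b-r}k}_{\nu_r}^2\,\D r\le\norm k_{\nu_b}^2 .
\end{equation}
For $\kappa\in L^2(0,\infty)$, define
\[
(S\kappa)(\varepsilon):=\frac1\varepsilon\int_0^\infty\min\bigl\{1,(\varepsilon/s)^{3/4}\bigr\}\kappa(s)\,\D s=\int_0^\infty\min\{1,y^{-3/4}\}\,\kappa(\varepsilon y)\,\D y .
\]
Minkowski's inequality gives the Hardy-type bound
\begin{equation}\label{eq:hardy}
\norm{S\kappa}_{L^2}\le\norm\kappa_{L^2}\int_0^\infty\min\{1,y^{-3/4}\}\,y^{-1/2}\,\D y=6\norm\kappa_{L^2}.
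\end{equation}
Functions defined on a bounded interval are extended by zero.

\subsection{Proof of Lemma~\ref{lem:bel}}\label{app:bel}

\begin{proof}
The gradient $p_r$ solves the adjoint of the linearized dynamics,
\[
\dot p^x_r=\nabla^2U(X_r)\,p^v_r,\qquad \dot p^v_r=-p^x_r+\gamma p^v_r,\qquad p_b=\nabla k(Z_b).
\]
Hence $\frac{\D}{\D r}(wp^x+\dot wp^v)=\cA_w(r,X_r)p^v_r$, which is \eqref{eq:path}.

Now take $[a,b]=[0,s]$, a deterministic initial state, and $w(r)=\vartheta(r/s)\ell(r)$. Then $w(0)=w(s)=\dot w(s)=0$ and $\dot w(0)=1$, so the left side of \eqref{eq:path} is $-p_0^v$. By the Markov property, $\E[p_r\mid\cF_r]=\nabla P_{s-r}k(Z_r)$. Taking expectations gives the identity in \eqref{eq:bel}.

By \eqref{eq:ell},
\[
\ddot w+\gamma\dot w=s^{-2}\vartheta''(r/s)\,\ell(r)+s^{-1}\vartheta'(r/s)\bigl(2\dot\ell(r)+\gamma\ell(r)\bigr).
\]
This vanishes on $[0,s/2]$. On $[s/2,s]$ it is bounded by $C/s$, and there $\ell(r)\ge\ell(s)/2$. Finally, $\norm{w\nabla^2U}\le\ell(r)\le\ell(r)/(s\ell(s))$ by \eqref{eq:T}.
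\end{proof}

\subsection{Proof of Lemma~\ref{lem:chaos}}\label{app:chaos}

\begin{proof}
Each $\Pi^a_m$ multiplies the kernels by an indicator, so it is an orthogonal projection.

(i) The indicator increases with $a$. The $L^2$ space is the tensor product of $L^2(\cF_a)$ and the $L^2$ space of the increments after $a$. The operator $\Pi^a_m$ acts on the second factor only, as the projection onto its chaoses of order less than $m$.

(ii) The kernel of $D_r\xi$ at a set of times $E$ is the kernel of $\xi$ at $E\cup\{r\}$. Thus the integral counts each set of times of $\xi$ once for every one of its elements that has fewer than $m$ elements above it. There are at most $m$ such elements.

(iii) The kernel of $\xi$ at a set with largest time $r>a$ is the kernel of $H_r$ at the remaining times. The set has at least $m+1$ times above $a$ exactly when at least $m$ of the remaining times are above $a$.

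(iv) For a set $r_1>r_2>\cdots$ in $(0,t)$, put $\mathsf e=\min(\varepsilon_0,t-r_4)$, with $\mathsf e=\varepsilon_0$ if there are fewer than four times. For $\varepsilon\le\varepsilon_0$, the operator $\Pi^{t-\varepsilon}$ multiplies the kernels by $\mathbf 1_{\{\mathsf e\ge\varepsilon\}}$. Apply the Cauchy--Schwarz inequality to the kernels of $\xi$ and $\zeta$, with the weights
\[
\frac1{\Omega(\mathsf e)}=\frac1{\Omega(\varepsilon_0)}+\int_0^{\varepsilon_0}\frac{\omega(\varepsilon)}{\Omega(\varepsilon)^2}\mathbf 1_{\{\mathsf e<\varepsilon\}}\D\varepsilon,\qquad
\Omega(\mathsf e)=\int_0^{\varepsilon_0}\omega(\varepsilon)\mathbf 1_{\{\mathsf e\ge\varepsilon\}}\D\varepsilon .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:grad}}\label{app:grad}

\begin{proof}
Let $p_r$ be the gradient of $\psi(Z_t)$ with respect to $Z_r$. Then $D_r\psi(Z_t)=\sqrt{2\gamma}\,p^v_r$ for $r\le t$ \cite[Section~2.2]{Nua}. Put $\kappa(s):=\np{\Pi^{t-s}p^v_{t-s}}$ for $s\le t$. Lemma~\ref{lem:chaos}(ii) gives
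\begin{equation}\label{eq:kappa}
\norm\kappa_{L^2}^2\le\frac2\gamma\norm\psi_{\nu_t}^2 .
\end{equation}

Let $\varepsilon\le\tau$, and let $w$ satisfy $w(t-\varepsilon)=\dot w(t-\varepsilon)=0$. For $r\ge t-\varepsilon$, Lemma~\ref{lem:chaos}(i) gives
\[
\np{\Pi^{t-\varepsilon}(\cA_w(r,X_r)p_r^v)}\le\np{\cA_w(r,X_r)\,\Pi^rp^v_r}\le\sup\norm{\cA_w}\;\kappa(t-r).
\]
Applying $\Pi^{t-\varepsilon}$ to \eqref{eq:path} on $[t-\varepsilon,t]$, we obtain
\begin{equation}\label{eq:term}
\np{\Pi^{t-\varepsilon}\bigl(w(t)\nabla_x\psi+\dot w(t)\nabla_v\psi\bigr)(Z_t)}\le\varepsilon\,\sup\norm{\cA_w}\;(S\kappa)(\varepsilon).
\end{equation}
We use the two Hermite cubics in the variable $y=(r-t+\varepsilon)/\varepsilon$.

For $w=3y^2-2y^3$, we have $(w(t),\dot w(t))=(1,0)$. By \eqref{eq:ell} and \eqref{eq:T},
\[
\norm{\cA_w}\le C\Bigl(\frac1{\varepsilon^2}+\frac\gamma\varepsilon+1\Bigr)\le\frac C{\varepsilon\,\ell(\varepsilon)} .
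\]
For $w=\varepsilon(y^3-y^2)$, we have $(w(t),\dot w(t))=(0,1)$ and
\[
\norm{\cA_w}\le C\Bigl(\frac1\varepsilon+\gamma+\varepsilon\Bigr)\le\frac C{\ell(\varepsilon)},
\]
which is at most $C/\varepsilon$ if $\varepsilon\le\gamma^{-1}$. By \eqref{eq:term}, both integrands in the lemma are at most $C(S\kappa)(\varepsilon)^2$. Now \eqref{eq:hardy} and \eqref{eq:kappa} finish the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:four}}\label{app:four}

\begin{proof}
For $s\le\varepsilon$, the bound follows from Jensen's inequality and $\ell(s)\le\ell(\varepsilon)$. Fix $\varepsilon\le T$. Let $\mathsf H(m,\beta)$ be the statement that, with a universal constant,
\[
\ell(s)^2\,\np{(I-\Pi^a_m)P_sk(Z_b)}^2\le C\,\ell(\varepsilon)^2(\varepsilon/s)^\beta\,\norm k^2_{\nu_{b+s}}
\]
for all $s\in[\varepsilon,T]$, all $0\le a\le b\le a+\varepsilon$, and all $k\in C_b^\infty$ with values in any Euclidean space. The lemma follows from $\mathsf H(4,\frac32)$. The statement $\mathsf H(0,-2)$ holds because $\ell(s)/\ell(\varepsilon)\le s/\varepsilon$. We claim that
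\begin{equation}\label{eq:step}
\mathsf H(m,\beta)\ \Longrightarrow\ \mathsf H(m+1,\beta+1)\qquad\text{for each fixed }\beta<1 .
\end{equation}
Three applications of \eqref{eq:step} give $\mathsf H(3,1)$. This implies $\mathsf H(3,\frac12)$, and one more application gives $\mathsf H(4,\frac32)$.

To prove \eqref{eq:step}, put $\mathsf b(r)=1$ for $r<\varepsilon$ and $\mathsf b(r)=(\varepsilon/r)^\beta$ for $r\ge\varepsilon$. For $q\in[a,b]$, $r\in(0,T]$ and $h\in C_b^\infty$,
\begin{equation}\label{eq:ind}
\ell(r)\,\np{(I-\Pi_m^a)P_rh(Z_q)}\le C\,\ell(\varepsilon)\,\mathsf b(r)^{1/2}\norm h_{\nu_{q+r}} .
\end{equation}
This is $\mathsf H(m,\beta)$ for $r\ge\varepsilon$ and Jensen's inequality for $r<\varepsilon$.

Put $k^q:=P_{b-q}k$, so that $\norm{k^q}_{\nu_{q+s}}\le\norm k_{\nu_{b+s}}$. Formula \eqref{eq:ito} for $P_sk$ and Lemma~\ref{lem:chaos}(iii) give
\begin{equation}\label{eq:peel}
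\np{(I-\Pi^a_{m+1})P_sk(Z_b)}^2=2\gamma\int_a^b\np{(I-\Pi^a_m)\nabla_vP_sk^q(Z_q)}^2\,\D q .
\end{equation}
Expand $\nabla_vP_sk^q$ by \eqref{eq:bel}, and apply \eqref{eq:ind} to $h=\cA_w(r,\cdot)\nabla_vP_{s-r}k^q$. The factors $\ell(r)$ cancel. With the Cauchy--Schwarz inequality and \eqref{eq:energy}, we get
\begin{align*}
\np{(I-\Pi^a_m)\nabla_vP_sk^q(Z_q)}
&\le\frac{C\ell(\varepsilon)}{s\,\ell(s)}\int_0^s\mathsf b(r)^{1/2}\norm{\nabla_vP_{s-r}k^q}_{\nu_{q+r}}\D r\\
&\le\frac{C\ell(\varepsilon)}{s\,\ell(s)}\biggl(\frac1\gamma\int_0^s\mathsf b(r)\,\D r\biggr)^{1/2}\norm k_{\nu_{b+s}} .
\end{align*}
Since $\beta<1$ and $s\ge\varepsilon$, we have $\int_0^s\mathsf b\le Cs(\varepsilon/s)^\beta$. Inserting this into \eqref{eq:peel} and using $b-a\le\varepsilon$ gives $\mathsf H(m+1,\beta+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dual}}\label{app:dual}

\begin{proof}
Put $\tau=t\wedge T$ and $\kappa(s)=\norm{k_s}_{\nu_{t+s}}$. We apply Lemma~\ref{lem:chaos}(iv) to each block. In both cases Lemma~\ref{lem:grad} bounds the second factor by $C\gamma^{-1}\norm\psi^2_{\nu_t}$. It remains to bound the first factor by $C\sigma(T)^2\sigma(\tau)^{-2}\norm\kappa^2_{L^2}$.

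\emph{Position.} Take $\xi=u^x(Z_t)$, $\zeta=\nabla_x\psi(Z_t)$, $\varepsilon_0=\tau$ and $\omega=\ell^2$. Since $\ell(r)\ge r\ell(\varepsilon)/\varepsilon$ for $r\le\varepsilon$, we have $\Omega(\varepsilon)\ge\varepsilon\ell(\varepsilon)^2/3$. Hence
\[
\frac{\np\xi^2}{\Omega(\tau)}\le\frac{3T\ell(T)^2}{\tau\ell(\tau)^2}\norm\kappa_{L^2}^2=\frac{3\sigma(T)^2}{\sigma(\tau)^2}\norm\kappa^2_{L^2},\qquad
\frac{\omega(\varepsilon)}{\Omega(\varepsilon)^2}\le\frac9{\varepsilon^2\ell(\varepsilon)^2}.
\]
Lemma~\ref{lem:four} gives $\np{(I-\Pi^{t-\varepsilon})\xi}\le C\varepsilon\,\ell(\varepsilon)(S\kappa)(\varepsilon)$. By \eqref{eq:hardy}, the integral in the first factor is at most $C\norm\kappa^2_{L^2}$.

\emph{Velocity.} Take $\xi=u^v(Z_t)$, $\zeta=\nabla_v\psi(Z_t)$, $\varepsilon_0=\tau\wedge\gamma^{-1}$ and $\omega=1$. Then
\[
\frac{\np\xi^2}{\varepsilon_0}\le\frac{T\wedge\gamma^{-1}}{\tau\wedge\gamma^{-1}}\norm\kappa_{L^2}^2\le\frac T\tau\norm\kappa^2_{L^2}\le\frac{\sigma(T)^2}{\sigma(\tau)^2}\norm\kappa^2_{L^2}.
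\]
Use Jensen's inequality for $s\le\varepsilon$, and Lemma~\ref{lem:four} with $\ell(\varepsilon)\le\ell(s)$ for $s\ge\varepsilon$. This gives $\np{(I-\Pi^{t-\varepsilon})\xi}\le C\varepsilon(S\kappa)(\varepsilon)$, and \eqref{eq:hardy} applies again.
\end{proof}

\section{Proofs of the regularization results}\label{app:B}

\subsection{Proof of Lemma~\ref{lem:hyper}}\label{app:hyper}

\begin{proof}
By approximation, we may assume $\inf h>0$. We first prove a Harnack inequality by the shift of \cite{GW}. Let $Z_0=z$ and $w=(w^x,w^v)\in\R^{2d}$, and put
\[
y(r)=\vartheta(r/T)\bigl(w^x+\ell(r)w^v\bigr),\qquad
\alpha_r=\frac{\ddot y+\gamma\dot y+\nabla U(X_r+y)-\nabla U(X_r)}{\sqrt{2\gamma}} .
\]
The process $(X_r+y(r),V_r+\dot y(r))$ starts at $z+w$, equals $Z_T$ at the time $T$, and solves \eqref{eq:uld} driven by $B_r+\int_0^r\alpha$. By \eqref{eq:ell} and \eqref{eq:T}, $|y|+|\ddot y+\gamma\dot y|\le C|w|$. Therefore
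\[
\int_0^T|\alpha_r|^2\D r\le\frac{CT}\gamma|w|^2\le\frac{|w|^2}{2s},\qquad s:=c_0\,\sigma(T)^2,
\]
for a small universal $c_0\le1$. Girsanov's theorem gives $P_Th(z+w)=\E[h(Z_T)\mathcal D]$, where
\[
\mathcal D=\exp\Bigl(-\int_0^T\alpha_r\cdot\D B_r-\frac12\int_0^T|\alpha_r|^2\D r\Bigr),\qquad \E\mathcal D^2\le e^{|w|^2/(2s)}.
\]
By the Cauchy--Schwarz inequality, $(P_Th)^2\le\exp(Q_sG)$, with
\[
G=\log P_T(h^2),\qquad Q_sG(z)=\inf_{z'}\Bigl\{G(z')+\frac{|z-z'|^2}{2s}\Bigr\}.
\]

We use \cite[Theorem~2.1]{BGL} in the following form. If an absolutely continuous probability measure satisfies the log-Sobolev inequality with constant $\rho$, normalized as in Assumption~\ref{ass:lsi}, then $\norm{e^{Q_sG}}_{L^{1+\rho s}}\le\norm{e^G}_{L^1}$ for all bounded measurable $G$ and all $s>0$. Since $\rho\le1$, tensorization shows that $\pi$ satisfies this inequality with constant $\rho$. As $\rho s=\theta$,
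\[
\norm{P_Th}^2_{L^{2(1+\theta)}(\pi)}\le\pi\bigl(P_T(h^2)\bigr)=\pi(h^2).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:poisson}}\label{app:poisson}

\begin{proof}
Put $\varphi_s=\Theta(g_{t+s})$ for $s\in[0,T]$. This is a regular family. All functions below and their derivatives grow at most polynomially, and $\pi$ has all moments. This justifies the integrations by parts and the use of It\^o's formula.

\emph{Step 1: the truncated logarithm.} With $\alpha=(y+\eta e^{-\Lambda})^{-1}$ and $\beta=(y+\eta)^{-1}$, we have $\Theta'=\alpha-\beta>0$ and $\Theta''=\beta^2-\alpha^2<0$. Moreover,
\[
(y\Theta)''-y(\Theta')^2=2(\alpha-\beta)(1-y\alpha)\ge0 .
\]
Write $g=g_{t+s}$, so that $\partial_sg=\cL^*g$. Concavity of $\Theta$ gives
\begin{equation}\label{eq:super}
\partial_s\varphi_s=\cL^*\varphi_s-\gamma\Theta''(g)|\nabla_vg|^2\ge\cL^*\varphi_s .
\end{equation}
Put $j(s)=\norm{\nabla_v\varphi_s}_{\nu_{t+s}}$. Then
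\[
\frac{\D}{\D s}\pi\bigl(g\,\Theta(g)\bigr)=-\gamma\,\pi\bigl((y\Theta)''(g)\,|\nabla_vg|^2\bigr)\le-\gamma\,j(s)^2 .
\]
Since $\pi(g\Theta(g))\in[-\Lambda,0]$, we obtain $\gamma\norm j_{L^2}^2\le\Lambda$.

\emph{Step 2: construction of the field.} Consider the linear Volterra system on $[0,T]$,
\begin{gather*}
k_s=2\gamma\nabla_v\varphi_s+\nabla^2U\,u^x_s,\\
u_s^x=-\int_s^T\ell(r-s)P_{r-s}k_r\,\D r,\qquad u^v_s=\int_s^Te^{-\gamma(r-s)}P_{r-s}k_r\,\D r .
\end{gather*}
For each $n$, the operators $P_r$ with $r\le T$ and multiplication by $\nabla^2U$ are uniformly bounded in the $C^n$ norm. Picard iteration therefore gives a regular solution. The field $u_0$ is the field \eqref{eq:u}.

Put $\kappa(s)=\norm{k_s}_{\nu_{t+s}}$ and $Y(s)=\int_s^T\kappa$. Since $\norm{\nabla^2U}\le1$ and $\ell(T)\le1/T$,
\[
-Y'(s)=\kappa(s)\le2\gamma j(s)+Y(s)/T .
\]
Gr\"onwall's inequality gives $Y\le2e\gamma\sqrt T\norm j_{L^2}$. Hence $\norm\kappa_{L^2}\le(2+2e)\gamma\norm j_{L^2}\le8\sqrt{\gamma\Lambda}$. This is the second bound in \eqref{eq:poisson}.

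\emph{Step 3: the divergence.} The Jacobian of the drift of $\cL^*$ is the matrix $J$ given by $Ju=(-u^v,\ \nabla^2U\,u^x-\gamma u^v)$. Differentiating the Volterra system gives
\[
(\partial_s+\cL+J)u_s=-2\gamma\,(0,\nabla_v\varphi_s),\qquad u_T=0 .
\]
The commutation relation $\nabla\cL^*=(\cL^*+J^\top)\nabla$ has the adjoint $\cL\nabla^*=\nabla^*(\cL+J)$. Also $-2\gamma\nabla^*(0,\nabla_v\varphi)=(\cL+\cL^*)\varphi$. With \eqref{eq:super},
\[
(\partial_s+\cL)\nabla^*u_s=(\cL+\cL^*)\varphi_s\le(\partial_s+\cL)\varphi_s .
\]
Thus $(\nabla^*u_s-\varphi_s)(Z_s)$ is a supermartingale from every deterministic initial state. Comparing $s=0$ with $s=T$ gives $\nabla^*u_0-\varphi_0\ge-P_T\varphi_T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
By the reflection $v\mapsto-v$, it suffices to treat $g_t=e^{t\cL^*}f$.

\emph{Step 1: reductions.} Replace $(X_s,V_s)$ by $(\sqrt M X_{s/\sqrt M},V_{s/\sqrt M})$. This changes $(M,\rho,\gamma,t)$ into $(1,\rho/M,\gamma/\sqrt M,\sqrt M\,t)$ and leaves $K_t$ unchanged. So we may assume $M=1$.

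The semigroup is a contraction on $L^1(\pi)$, and the right side of \eqref{eq:main} is continuous in $\eta$. By density, we may assume $f\in C_b^\infty$ and $\inf f>0$.

Let $U_n$ be the convolution of $U$ with a smooth even probability density supported in the ball of radius $1/n$. Then $\nabla U_n$ is $1$-Lipschitz, $|U_n-U|\le1/(2n^2)$ and $|\nabla U_n-\nabla U|\le1/n$. By the Holley--Stroock perturbation principle \cite[Section~5.1]{BGLbook}, $U_n$ satisfies Assumption~\ref{ass:norm} with the constant $\rho e^{-1/n^2}$. The invariant distributions converge in total variation. By synchronous coupling, the semigroups applied to $f$ converge uniformly. Hence \eqref{eq:main} passes to the limit, and we may work under Assumption~\ref{ass:norm} with $\nu_0=f\pi$.

\emph{Step 2: the level set.} Let $\theta$ be as in Lemma~\ref{lem:hyper}, and put $\Lambda=\frac\theta4\log\eta$. Choose a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,\eta/2]$ and $\chi=1$ on $[\eta,\infty)$. Put
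\[
\mathfrak m:=\pi(\chi(g_t)),\qquad \lambda:=\eta\,\mathfrak m .
\]
Then $\eta\,\pi(g_t\ge\eta)\le\lambda$, and $\lambda\le2$ by Markov's inequality. Since $\Lambda=\frac{c_0}4\rho\,\sigma(T)^2\log\eta$, it suffices to prove
\begin{equation}\label{eq:goal}
\lambda\le\frac{C\,\sigma(T)}{\sigma(t\wedge T)\sqrt\Lambda}.
\end{equation}
As $\sigma(T)\ge\sigma(t\wedge T)$, we may assume $\Lambda\ge8$ and $\mathfrak m>0$.

\emph{Step 3: escape from high levels.} Let $A=\{g_{t+T}>\eta e^{-\Lambda}\}$, so that $\pi(A)\le e^\Lambda/\eta$. Put
\[
\mathfrak p:=\mathfrak m^{-1}\pi\bigl(\chi(g_t)\,P_T\mathbf 1_A\bigr).
\]
The exponent conjugate to $2(1+\theta)$ has reciprocal at least $\frac12+\frac\theta4$. Since $0\le\chi\le1$, H\"older's inequality and Lemma~\ref{lem:hyper} give
\[
\mathfrak p\le\mathfrak m^{-\frac12+\frac\theta4}\,\pi(A)^{\frac12}\le\lambda^{-\frac12+\frac\theta4}\,\eta^{-\frac\theta4}e^{\frac\Lambda2}\le2\lambda^{-\frac12}e^{-\frac\Lambda2}.
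\]
If $\mathfrak p>\frac12$, then $\lambda\le16e^{-\Lambda}$ and \eqref{eq:goal} holds. Assume from now on that $\mathfrak p\le\frac12$.

\emph{Step 4: two bounds on the divergence.} Let $u$ be the field of Lemma~\ref{lem:poisson}. By \eqref{eq:Theta}, $\Theta(g_t)\ge-\log3$ wherever $\chi(g_t)>0$. Also $\Theta(g_{t+T})\le-(\Lambda-\log2)\mathbf 1_{A^c}$. The first bound in \eqref{eq:poisson} therefore gives
\[
\pi\bigl(\chi(g_t)\nabla^*u\bigr)\ge\mathfrak m\Bigl(\frac{\Lambda-\log2}2-\log3\Bigr)\ge\frac{\mathfrak m\Lambda}4 .
\]
Now put $\psi=\int_0^{g_t}\chi'(y)\,y^{-1}\D y$. Then $\psi\in C_b^\infty$, $0\le\psi\le2/\eta$ and $\nabla(\chi(g_t))=g_t\nabla\psi$. Theorem~\ref{thm:dual} and the second bound in \eqref{eq:poisson} give
\[
\pi\bigl(\chi(g_t)\nabla^*u\bigr)=\nu_t(u\cdot\nabla\psi)\le\frac{C\,\sigma(T)}{\sigma(t\wedge T)}\,\frac{\sqrt\Lambda}\eta .
\]
Comparing the two bounds proves \eqref{eq:goal}.
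\end{proof}

\subsection{Proof of Corollary~\ref{cor:info}}\label{app:info}

\begin{proof}
Given $Z_0$, Girsanov's theorem compares the dynamics with the case $U=0$, in which $Z_{t/2}$ is a nondegenerate Gaussian vector. Hence $\nu_{t/2}$ has a density with respect to $\pi$. Apply Theorem~\ref{thm:main} to this density over the time $t/2$. Since $K_{t/2}\le\sqrt8\,K_t$, the density $g$ of $\nu_t$ satisfies the bound \eqref{eq:main}.

The first probability is at most $e^{L+1}\pi(g\ge e^L)$, which proves the first claim. For the second,
\[
1-d_{\mathrm{TV}}\bigl(\nu_t,\pi(\,\cdot\mid A)\bigr)=\int_0^{e^L}\pi\bigl(A\cap\{g>\eta\}\bigr)\D\eta\le\frac1L+\int_{e^L/L}^{e^L}\frac{CK_t\,\D\eta}{\eta\sqrt{\log\eta}} .
\]
The claim follows from $L-\log L\ge L/2$ and $K_t\ge1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sharp}}\label{app:sharp}

\begin{proof}
By the reflection $v\mapsto-v$, it suffices to bound from below the tail of the density $g$ of $Z_t$ with respect to $\pi$, for an absolutely continuous initial law. Both potentials below are $\rho$-strongly convex, so Assumption~\ref{ass:lsi} holds by the Bakry--\'Emery criterion.

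\emph{Step 1: a Gaussian computation.} For the potential $\mu(x-x_*)^2/2$, the dynamics is linear in $y=(\sqrt\mu(x-x_*),v)$. It preserves $\mathcal N(0,I_2)$, and its mean flow is an invertible contraction. Fix $0<\varsigma\le1$. For any $\bar y\in\R^2$, choose a Gaussian initial law with covariance $\varsigma I_2$ such that the law at the time $t$ is $\mathcal N(\bar y,\Sigma)$. Here $0\prec\Sigma\preceq I_2$, and $\Sigma$ depends on neither $\bar y$ nor $x_*$. Let $R=|\Sigma^{1/2}\bar y|\ge1$. The set
\[
E=\bigl\{\bar y+\Sigma^{1/2}\xi:\ |\xi|\le2,\ 0\le\xi\cdot\Sigma^{1/2}\bar y\le1\bigr\}
\]
has $\mathcal N(\bar y,\Sigma)$-measure at least $c/R$.

Suppose that $\pi=e^{-b}\,\mathcal N(0,I_2)$ on $E$ for a constant $b$. On $E$, the logarithm of the density of $\mathcal N(\bar y,\Sigma)$ with respect to $\pi$ is
\[
L+\xi\cdot\Sigma^{1/2}\bar y-\tfrac12\,\xi\cdot(I_2-\Sigma)\xi\in[L-2,L+1],\qquad L:=b+\tfrac12|\bar y|^2-\tfrac12\log\det\Sigma .
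\]
Suppose also that the law of $Z_t$ is within total variation distance $o(1/R)$ of $\mathcal N(\bar y,\Sigma)$ as $R\to\infty$. Then its density is at least half the Gaussian density on a subset of $E$ of Gaussian measure at least $c/R$. This subset has $\pi$-measure at least $ce^{-L}/R$. With $\eta=e^{L-2}/2$, we conclude that
\begin{equation}\label{eq:low}
\eta\,\pi(g\ge\eta)\ge c/R .
\end{equation}

\emph{Step 2: the case $t\le T$.} Take $U=\rho x^2/2$, so that $\mu=\rho$, $x_*=0$ and $b=0$. Let $\varsigma=\rho\sigma(t)^2\le1$ and $\bar y=(a,0)$ with $a\to\infty$. The response of the position to a unit impulse is $e^{-\gamma s/2}\sinh(\omega s)/\omega$, where $\omega^2=\gamma^2/4-\rho$. Its absolute value is at most $\ell(s)$. Hence
\[
\Sigma_{11}\le\varsigma+2\rho\gamma\int_0^t\ell(s)^2\,\D s\le3\rho\,\sigma(t)^2 .
\]
Since $\log\eta=a^2/2+O(1)$, we get $R=a\sqrt{\Sigma_{11}}\le C\sqrt{\log\eta}/K_t$ for large $a$. Now \eqref{eq:low} gives the claim.

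\emph{Step 3: the case $\gamma\ge2\sqrt M$ and $t>T$.} Let $a\to\infty$, and define $U(0)=0$ and $U'(x)=\rho x+(M-\rho)(x-a)_+$. For $x\ge a$,
\[
U(x)=\frac{\rho a^2}2-\frac{\rho^2a^2}{2M}+\frac M2(x-x_*)^2,\qquad x_*=a-\frac{\rho a}M .
\]
Take $\mu=M$ and $\varsigma=1$. Let $\lambda\in(0,\sqrt M]$ be the smaller root of $\lambda^2-\gamma\lambda+M=0$. Choose the mean position of the linear dynamics to be
\[
x_*+\frac{2\rho a}M\,e^{\lambda(t-s)},\qquad 0\le s\le t .
\]
This path stays above $a+\rho a/M$. The fluctuation around it is a continuous Gaussian process whose law does not depend on $a$. So the linear dynamics reaches the position $a$ before the time $t$ with probability $o(1/a)$. Outside this event it coincides with the dynamics for $U$, driven by the same noise. For large $a$, the set $E$ lies in $\{x>a\}$, and $R$ is proportional to $a$. Thus Step~1 applies, with
\[
b=\frac{\rho a^2}2-\frac{\rho^2a^2}{2M}+O(1),\qquad \frac{4\rho^2a^2}M\le|\bar y|^2\le\frac{8\rho^2a^2}M .
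\]
Hence $\log\eta\ge\rho a^2/2-O(1)$, and $R\le|\bar y|\le C\sqrt{(\rho/M)\log\eta}$ for large $a$. In this regime $\sigma(T)^2\ge1/(4M)$ by \eqref{eq:ell}, so $K_t\le2\sqrt{M/\rho}$. The claim again follows from \eqref{eq:low}.
\end{proof}

\end{document}
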